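# A Short Proof of the Classification of Generic Real Rational Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natanzon, Shapiro and Vainshtein showed that the connected components of the space of generic real rational functions correspond to combinatorial objects called gardens. We give a short self-contained proof. To each garden we attach a space of tuples of complex rational functions written in partial fractions, and one continuous gluing map defined on this space. The garden is realizable because the space is nonempty, and it determines a single component because the space is connected.

*Keywords:* Real rational functions; Gardens; Hurwitz spaces; Partial fractions.

## 1. Introduction

Let $S$ be a Riemann sphere with an antiholomorphic involution $\tau$. A *real rational function* is a holomorphic map $f\colon S\to\bar{\mathbb C}$ that takes $\tau$ to complex conjugation. As in [NSV, §2.2], we assume that $\tau$ has fixed points, so that $(S,\tau)$ is $\bar{\mathbb C}$ with its standard involution; the other case is settled in §4. A function of degree $n$ is *generic* if its set $\Sigma(f)$ of critical values has $2n-2$ elements, that is, if its critical points are simple and have distinct values. Functions $f$ and $g$ are *equivalent* if $f=g\circ\varphi$ for a biholomorphic map $\varphi$ respecting the involutions. The equivalence classes of generic real rational functions of degree $n$ form the space $\mathbb R\mathcal H_{0,n}$.

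This space carries the usual Hurwitz topology, in which $f\mapsto\Sigma(f)$ is a covering. Namely, surround the points of $\Sigma(f)$ by a symmetric system of small disjoint open discs, and let $K$ be the complement of these discs. The *$K$-neighborhood* of $f$ consists of the functions $g$ that have one critical value in each disc and whose restriction $g^{-1}(K)\to K$ is isomorphic to $f^{-1}(K)\to K$ as a covering with an involution.

The complex counterpart of $\mathbb R\mathcal H_{0,n}$ is connected [Hu]. The components of the real space were found by Natanzon, Shapiro and Vainshtein in terms of gardens, whose definition is recalled in §2.

**Main Theorem** ([NSV]). *Assigning to a function its garden gives a bijection between the connected components of $\mathbb R\mathcal H_{0,n}$ and the equivalence classes of gardens of total weight $n$.*

The proof in [NSV] cuts the sphere along the preimage of the real line into pieces called pants, and distributes the critical values among them. Realization then relies on the existence of a covering for each piece. Connectedness is obtained by lifting a path of critical values and deforming the pieces one at a time. This rests on Natanzon's theorem that Hurwitz spaces with one degenerate fiber are connected [N]; see also [Kl]. The same theorem underlies the later work of Borcea and Shapiro on pencils [BS] and of Costa, Natanzon and Shapiro on curves of any genus [CNS].

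Here we keep the cutting into pants and the capping of their holes from [NSV], and replace the rest by one explicit parametrization. No existence or connectedness theorem for Hurwitz spaces is used, and the nonreal critical values are never distributed or matched. Connectedness comes down to the fact that a complex hypersurface does not separate $\mathbb C^N$.

The closest earlier construction is the description in [BS, §3] of the functions with a given garden by a product of spaces of coverings. Partial fractions are well-known coordinates on Hurwitz spaces of genus zero, see e.g. [KS, §3]. The use of a root of the leading coefficient as a coordinate is taken from [ELSV, §3.3], and the perturbation in Lemma 1 is the familiar one from Morse theory. What we add is the observation that these roots record exactly how the pants are glued, so that one map proves both halves of the theorem.

Section 2 contains the definitions, and §3 the proof. In §4 we comment on the gluing, treat the curve without real points, and state a problem.

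## 2. Topological Invariants of Real Rational Functions

The notions in this section are those of [NSV].

### 2.1. Abstract gardens

A *planar chord diagram* of order $2l$ is a circle with $2l$ *vertices* joined in pairs by disjoint chords. The chords and the arcs between consecutive vertices are its *edges*, and the chords cut the disc into *faces*. A *garden* is such a diagram together with:

1. directions of the edges that make the boundary of every face a directed cycle;
2. a bijective labeling of the vertices by $1,\dots,2l$;
3. a nonnegative integer weight on every edge;
4. for every face, a rooted tree with positive integer weights on its nodes.

The weight of each root must equal the sum of the weights of the edges of its face plus the number of *descents*, that is, of those edges of the face that lead from a larger label to a smaller one. For $l=0$ a garden is just one rooted tree with arbitrary positive weights. The *total weight* is the sum of the weights of all nodes, with the nodes other than roots counted twice.

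Two gardens are *equivalent* if there is an isomorphism of their diagrams that preserves directions, weights and weighted rooted trees, and shifts the labels by a constant modulo $2l$. The isomorphism may reverse the orientation of the plane. This must be allowed, since $f(z)$ and $f(-z)$ are equivalent functions.

### 2.2. The garden of a function

From now on we apply the map $y\mapsto(y-\sqrt{-1})/(y+\sqrt{-1})$ in the target. The real line becomes the counterclockwise unit circle $\mathbb T$, and conjugation becomes $\sigma(y)=1/\bar y$. Points of $\mathbb T$ are still called real. Put
$$\Delta=\{|y|\le1\},\qquad E=\sigma(\Delta).$$

Let $f\in\mathbb R\mathcal H_{0,n}$. The fixed circle of $\tau$, which we call the *equator*, lies in $f^{-1}(\mathbb T)$. If a critical point $p$ has a real value, then $\tau p$ is a critical point with the same value, so $p$ lies on the equator. At such points $f^{-1}(\mathbb T)$ has two crossing branches, and elsewhere it is smooth. Its part in a closed hemisphere therefore consists of the equator, disjoint chords pairing these critical points, and disjoint closed curves called *ovals*.

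The closures of the components of $S\setminus f^{-1}(\mathbb T)$ are spheres with holes, called *pants*. They are *positive* if mapped to $\Delta$ and *negative* if mapped to $E$. Pull back the direction of $\mathbb T$ to $f^{-1}(\mathbb T)$. Then positive pants lie on the left and negative pants on the right, so the faces of the chord diagram are bounded by directed cycles.

Label the vertices in the increasing order of the arguments of their values, taken in $(0,2\pi]$. The weight of an edge is the number of complete turns that its image makes around $\mathbb T$. The tree of a face describes the nesting of its ovals, with the boundary of the face as the root. The weight of a node is the degree of $f$ on the corresponding closed curve.

A point of $\mathbb T$ with a very small positive argument has $w$ preimages on an edge of weight $w$, and one more if the edge is a descent. So the roots have the required weights, and we obtain a garden $G(f)$. The same point has $n$ preimages in all. Each chord borders two faces, and chords and ovals have mirror images, so the total weight of $G(f)$ is $n$. The other hemisphere gives an equivalent garden, by means of $\tau$.

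## 3. Realization of Gardens and Connected Components of $\mathbb R\mathcal H_{0,n}$

We prove the Main Theorem in the form of two statements.

**Theorem 1.** *Every garden $G$ of order $2l$ and total weight $n$ is the garden of some $f\in\mathbb R\mathcal H_{0,n}$. One can take for $\Sigma(f)$ any symmetric set of $2n-2$ points of which exactly $2l$ are real.*

**Theorem 2.** *Two elements of $\mathbb R\mathcal H_{0,n}$ lie in one connected component exactly when their gardens are equivalent.*

We use three standard facts.

**(A)** A topological branched covering of $\bar{\mathbb C}$ by a sphere is holomorphic for a unique complex structure, and in this structure the sphere is isomorphic to $\bar{\mathbb C}$.

**(B)** An orientation-preserving homeomorphism between the boundaries of two oriented spheres with holes extends to an orientation-preserving homeomorphism of the surfaces.

**(C)** If $B$ is a ball, a covering of $B\times K$ is the product of $B$ and its restriction over the center of $B$. The product structure is given by lifting paths in $B$, and is unique.

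By (A), we may regard real functions as topological coverings satisfying $f\tau=\sigma f$, and equivalences as homeomorphisms. Call a homeomorphism $h$ of $\bar{\mathbb C}$ *admissible* if it preserves the orientation, preserves $\Delta$, and commutes with $\sigma$. Then $h\circ f$ is again a generic real rational function. Its garden differs from $G(f)$ at most by a cyclic shift of the labels.

### 3.1. On a space of rational functions with prescribed pole orders

Given positive integers $m_0,\dots,m_c$, consider the functions
$$R(z)=\sum_{j=0}^{c}\Big((a_jx_j)^{m_j}+Q_j(x_j)\Big),\qquad x_0=z,\quad x_j=\frac1{z-p_j}\ \ (j\ge1).\tag{1}$$
Here $a_j\ne0$, the points $p_1,\dots,p_c\in\mathbb C$ are distinct, and $Q_j$ is a polynomial of degree less than $m_j$. We put $p_0=\infty$. The *parameters* of $R$ are the $a_j$, the points $p_1,\dots,p_c$, and the coefficients of the $Q_j$. Thus we remember $a_j$ itself, and not only $a_j^{m_j}$.

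Now fix $r$ lists of pole orders $(m_{i0},\dots,m_{ic_i})$, $1\le i\le r$. Let $U\subset\mathbb C^N$ be the set of parameters of those tuples $\mathbf R=(R_1,\dots,R_r)$ of the form (1) whose finite critical values, listed together and with multiplicities, are pairwise distinct and have modulus less than $1$.

**Lemma 1.** *The set $U$ is open, nonempty and connected.*

*Proof.* First drop the condition on the modulus, and call the resulting set $V$. The critical points of (1) other than poles are the roots of the polynomial $R'(z)\prod_{j\ge1}(z-p_j)^{m_j+1}$. This polynomial has constant degree and does not vanish at the $p_j$. Let $v_1,v_2,\dots$ be the values of all the $R_i$ at the corresponding roots. The product $\prod_{s\ne t}(v_s-v_t)$ is symmetric in the roots for each $i$, so it is a rational function of the parameters. Hence $V$ is the complement in $\mathbb C^N$ of the zero set of a polynomial.

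To see that $V\neq\varnothing$, replace $R$ by $R+\lambda z$, which still has the form (1) for small $\lambda$. For all but finitely many $\lambda$ the roots $z_s$ of $R'(z)=-\lambda$ are simple, so they are locally holomorphic in $\lambda$. The critical values $v_s=R(z_s)+\lambda z_s$ satisfy
$$dv_s/d\lambda=z_s .$$
These derivatives are pairwise distinct, so the $v_s$ are pairwise distinct for generic $\lambda$. Do this for each $R_i$, and then add constants to separate the critical values of different $R_i$.

Thus $V$ is the complement of a proper algebraic subset of $\mathbb C^N$, and so it is open and connected. Positive numbers $t$ act on $V$ by $\mathbf R\mapsto t\mathbf R$, each $a_j$ being multiplied by the positive root $t^{1/m_j}$. Let $\mu(\mathbf R)=\max|v_s|$, or $0$ if there are no $v_s$. This function is continuous, and $U=\{\mu<1\}$. The continuous map $\mathbf R\mapsto\mathbf R/(1+\mu(\mathbf R))$ sends $V$ onto $U$, since $\mathbf R\in U$ is the image of $\mathbf R/(1-\mu(\mathbf R))$. ∎

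Let $R$ be a member of a tuple from $U$. It has no critical values in $E\setminus\{\infty\}$. So $R^{-1}(E)$ is a disjoint union of closed discs $E_j\ni p_j$, and
$$X=R^{-1}(\Delta)$$
is a sphere with $c+1$ holes. On $E_j$ we have $R=\rho_j^{m_j}$ for a conformal map $\rho_j\colon E_j\to E$, which we single out by the condition
$$\rho_j/x_j\to a_j\quad\text{at }p_j .$$
It maps the $j$th boundary curve of $X$ homeomorphically onto $\mathbb T$, preserving the orientation. Near $p_j$ the map $\rho_j$ is given by the binomial series, and its inverse continues from there to all of $E$ without meeting critical values. Hence $\rho_j^{-1}(u)$ depends continuously on the parameters for each $u\in\mathbb T$. For the function $R_i$ we write $X_i$ and $\rho_{ij}$.

### 3.2. The gluing map and the proof of Theorem 1

Fix a garden $G$ of order $2l$ and total weight $n$. Draw its diagram in a hemisphere $D$ of an oriented sphere $S$, with the equator as its circle. In each face draw ovals nested according to its tree. Add the mirror image under the reflection $\tau$ in the equator, and call the resulting curve $\Gamma$. It cuts $S$ into pants. Give them alternating signs, and direct $\Gamma$, so that the directions of the diagram are kept and positive pants lie on the left. The reflection changes the signs and preserves the directions. If $l=0$, choose either direction, and treat the equator as an oval carrying the weight of the root.

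Choose a map $b\colon\Gamma\to\mathbb T$ with $b\tau=b$ as follows.

- The vertex with label $k$ goes to $e^{\pi\sqrt{-1}\,k/l}$.
- An edge of weight $w$ runs strictly counterclockwise between the images of its ends, making $w$ complete turns on the way.
- An oval of weight $w$ covers $\mathbb T$ counterclockwise $w$ times.

Let $P_1,\dots,P_r$ be the positive pants in the whole sphere, and let $C_{i0},\dots,C_{ic_i}$ be the boundary curves of $P_i$. On $C_{ij}$ the map $b$ is a covering of some degree $m_{ij}\ge1$. Fix orientation-preserving homeomorphisms $\theta_{ij}\colon C_{ij}\to\mathbb T$ with $\theta_{ij}^{m_{ij}}=b$. Let $U$ be the space of §3.1 with the pole orders $m_{ij}$.

Take $\mathbf R\in U$. By (B) there are orientation-preserving homeomorphisms $\varphi_i\colon P_i\to X_i$ such that
$$\rho_{ij}\circ\varphi_i=\theta_{ij}\quad\text{on }C_{ij}.\tag{2}$$
Raising (2) to the power $m_{ij}$ gives $R_i\varphi_i=b$ on $\partial P_i$. So the formulas
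$$f_{\mathbf R}=R_i\varphi_i\ \text{ on }P_i,\qquad f_{\mathbf R}=\sigma R_i\varphi_i\tau\ \text{ on }\tau P_i$$
agree on $\Gamma$. They define a map $S\to\bar{\mathbb C}$ with $f_{\mathbf R}\tau=\sigma f_{\mathbf R}$.

**Lemma 2.** *The assignment $\mathbf R\mapsto f_{\mathbf R}$ is a well-defined continuous map $U\to\mathbb R\mathcal H_{0,n}$, and $G(f_{\mathbf R})=G$.*

*Proof.* On each of the pants, $f_{\mathbf R}$ is an orientation-preserving branched covering of $\Delta$ or $E$, unbranched near the boundary. Four pants of alternating signs meet at a vertex, and two at any other point of $\Gamma$. Hence $f_{\mathbf R}$ is a branched covering whose only critical points on $\Gamma$ are the vertices, and these are simple. Its critical values are the images of the vertices, the finite critical values of the $R_i$, and the reflections of the latter. They are all simple and distinct, so $f_{\mathbf R}$ is a generic real rational function by (A). Since $f_{\mathbf R}^{-1}(\mathbb T)=\Gamma$ and $f_{\mathbf R}|_\Gamma=b$, its garden is $G$. By §2.2 its degree is $n$.

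Two choices of $\varphi_i$ differ by a homeomorphism of $P_i$ that is the identity on $\partial P_i$. These homeomorphisms and their mirror images form an equivalence, so the class of $f_{\mathbf R}$ is well defined.

For continuity, fix $\mathbf R^0\in U$ and a $K$-neighborhood of $f_{\mathbf R^0}$, and put $L=K\cap\Delta$. For $\mathbf R$ in a small ball $B$ around $\mathbf R^0$, each removed disc contains one critical value of $f_{\mathbf R}$. The sets $R_i^{-1}(L)$ then form a covering of $B\times L$. By (C) we get isomorphisms of coverings
$$\alpha_i\colon(R_i^0)^{-1}(L)\to R_i^{-1}(L).$$
They take $(\rho^0_{ij})^{-1}(u)$ to $\rho_{ij}^{-1}(u)$, because this point moves continuously in the fiber over $u^{m_{ij}}$. By (2), the maps $\varphi_i^{-1}\alpha_i\varphi_i^0$ are the identity on $\Gamma$ wherever they are defined. Together with their mirror images they give an isomorphism of $f_{\mathbf R^0}$ and $f_{\mathbf R}$ over $K$. So $f_{\mathbf R}$ lies in the given neighborhood. ∎

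*Proof of Theorem 1.* By Lemma 1 there is a tuple $\mathbf R\in U$, and $f_{\mathbf R}$ realizes $G$ by Lemma 2. It has $2n-2$ critical values, of which $2l$ are real. To prescribe them, compose $f_{\mathbf R}$ with an admissible homeomorphism that carries $\Sigma(f_{\mathbf R})$ to the given set and preserves the numbering of the real points. ∎

### 3.3. Connected components

We keep the notation of §3.2.

**Lemma 3.** *Every $f\in\mathbb R\mathcal H_{0,n}$ whose garden is equivalent to $G$ can be joined by a path to some $f_{\mathbf R}$ with $\mathbf R\in U$.*

*Proof.* The equivalence of gardens preserves the cyclic order of the labels. So there is an isotopy $\eta_t$ of $\mathbb T$, starting at the identity, that moves the value of $f$ at each vertex to the value of $b$ at the corresponding vertex. Extend it to admissible homeomorphisms by $h_t(su)=s\,\eta_t(u)$, where $s\ge0$ and $u\in\mathbb T$. The path $h_t\circ f$ is continuous by (C), applied over short intervals of $t$. We may therefore assume that $f$ and $b$ agree at corresponding vertices. We show that $f$ itself is then of the form $f_{\mathbf R}$.

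The equivalence matches the pants in $D$ with the pants in a hemisphere of $f$. It either preserves all signs or changes them all. Passing to the other hemisphere of $f$ if necessary, we assume that it preserves them.

On corresponding edges, $f$ and $b$ start at the same point and turn through the same angle. On corresponding ovals they have the same degree. So there is a direction-preserving homeomorphism $\psi$ of $\Gamma\cap D$ onto the corresponding part of $f^{-1}(\mathbb T)$ with $f\psi=b$. By (B) it extends over each of the pants in $D$, and then by symmetry over $S$. Using $\psi$, we regard $f$ as a map on our model $S$, with $f|_\Gamma=b$ and $f(P_i)=\Delta$.

Attach a copy of $E$ to each boundary curve $C_{ij}$ of $P_i$ by means of $\theta_{ij}$. Extend $f|_{P_i}$ over this cap as $\zeta^{m_{ij}}$, where $\zeta$ is the standard coordinate on $E$. The extension is continuous because $\theta_{ij}^{m_{ij}}=b$, and it is a branched covering of $\bar{\mathbb C}$ by a sphere. By (A) it is a rational function $R_i$. Its poles are the centers $\zeta=\infty$ of the caps, and they have orders $m_{ij}$. Choose the coordinate $z$ so that the center of the cap with $j=0$ is $\infty$.

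On the $j$th cap, $\zeta$ is a continuous root of $R_i$. It is therefore meromorphic with a simple pole at the center $p_j$, and $\zeta/x_j$ tends to some $a_j\ne0$ there. Expansion in partial fractions puts $R_i$ in the form (1) with these $a_j$, and then $\rho_{ij}=\zeta$.

The finite critical values of $R_1,\dots,R_r$ are the critical values of $f$ inside $\mathbb T$, so $\mathbf R\in U$. Finally $X_i=P_i$, and the identity maps $\varphi_i$ satisfy (2). Hence $f=f_{\mathbf R}$. ∎

*Proof of Theorem 2.* Let $g$ lie in a $K$-neighborhood of $f$. Choose an admissible $h$ that is the identity on $K$ and carries $\Sigma(f)$ to $\Sigma(g)$. The coverings $h\circ f$ and $g$ are isomorphic over $K$, and they have the same single critical value in each removed disc. The isomorphism therefore extends uniquely over the discs, so $g$ is equivalent to $h\circ f$. Thus the class of the garden is locally constant, and hence constant on each component.

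Conversely, the image of $U$ is connected by Lemmas 1 and 2. By Lemma 3, every function whose garden is equivalent to $G$ lies in the component containing this image. ∎

## 4. Final Remarks

**The role of the roots $a_j$.** Let $G$ have order $0$, with a root of weight $1$ and one child of weight $3$. The positive pants are an annulus $P_1$ of degree $4$ and a disc $P_2$ of degree $3$. Multiply the parameter $a_0$ of $R_2$ by a primitive cube root of unity. The functions $R_1$ and $R_2$ do not change, but the identification of $\partial X_2$ with a boundary curve of $X_1$, induced by $\tau$, is rotated by a third of a turn. The coverings $X_i\to\Delta$ have full symmetric monodromy groups, and hence no nontrivial automorphisms. So the new real function is not equivalent to the old one.

Thus the restrictions to the pants do not determine a function, and the criterion in [NSV, Lemma 5] has to be supplemented by the gluings. Our proof needs no separate argument for this, since all choices of the roots lie in the one connected set $U$.

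**The curve without real points.** Suppose that $\tau$ has no fixed points. Then $f$ has no real critical values, and $f^{-1}(\mathbb T)$ is a union of disjoint circles. The involution acts on the adjacency tree of the pants and changes all signs, so it reverses exactly one edge of this tree. The corresponding circle is invariant, and $\tau$ acts on it as the deck transformation of order two of its covering of $\mathbb T$. Taking this circle as the equator, we obtain a garden of order $0$ whose root has even weight.

The proofs in §3 now apply with the antipodal map in place of the reflection. The map $b$ can be chosen invariant because the weight of the root is even. The map $\psi$ commutes with the involutions on the equator because the deck transformation of order two is unique. For a garden of order $0$ the weight of the root has the parity of $n$. So admitting this curve adds no components for odd $n$, and for even $n$ it adds exactly one for each class of gardens of order $0$ and total weight $n$.

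**Higher genus.** On a curve of positive genus the principal parts of a function are subject to residue conditions, and Lemma 1 no longer applies.

**Problem.** Find a similarly direct parametrization of the components described in [CNS].
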